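\documentclass[journal,draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\In}{\mathrm{In}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Entropy Vectors and Capacity Regions of Network Codes on Graphs with Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the linear entropy inequalities that hold for network codes on
a directed graph with cycles. Such a code must be serializable: it must arise
from a protocol, with any number of rounds, in which each symbol depends only on
information received earlier. Blasiak and Kleinberg found the complete set of
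constraints for the two-node cycle and left general graphs open. For any graph
with $m$ sources and edges in total, we express the closed cone of entropy
vectors of serializable codes through an explicit linear section of the almost
entropic cone on $3m+2$ variables. An inequality holds for all serializable
codes if and only if one explicit unconditional information inequality on these
variables holds. The same is true for linear codes and linear rank inequalities.
For arbitrary graphs, we deduce entropic formulas for the capacity region with
colocated sources, the capacity region of linear codes, and the capacity region
with a helper of vanishing rate.
\end{abstract}

\section{Introduction}
On an acyclic graph, network coding reduces to the study of entropy vectors. The
only constraint contributed by the graph is that each edge is a function of the
inputs to its tail. Every other constraint is an information inequality, valid
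for all random variables~\cite{YZ99,Yeung02}. This fact underlies Yeung's outer
bound~\cite{Yeung02} and the capacity formula of Yan, Yeung, and
Zhang~\cite{YYZ12}. Chan and Grant~\cite{CG14} proved that the outer bound is
tight when the sources are colocated, and they described the capacity region of
linear codes by rank functions. All of these results assume an acyclic graph.

With cycles, the local constraints no longer suffice. Two opposite edges can
each be a function of the other while carrying a message that neither endpoint
has received. A code must therefore be \emph{serializable}, and this imposes
further inequalities. Known examples are the crypto inequality~\cite{JVY06}, the
progressive $d$-separating edge-set bound~\cite{KS06}, informational
dominance~\cite{HKL06}, and the chicken-and-egg inequality~\cite{HKNW07}.
Blasiak and Kleinberg~\cite{BK10} obtained a complete list for the two-node
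cycle with one source at each node. As their main open question, they asked for
a complete set of constraints on arbitrary graphs. A protocol with $r$ rounds
can be unrolled into an acyclic graph, but this takes $r$ variables per edge,
and $r$ is unbounded.

In this paper, we answer this question for the closure of the set of entropy
vectors, which is the set that determines all nonstrict linear inequalities.
\emph{Three} variables per source or edge, together with two more, suffice for
every graph and every number of rounds. Thus the constraints of a graph with
cycles reduce to ordinary information inequalities, as they do without cycles.
We use this to extend the two results of~\cite{CG14} above to all directed
graphs.

The idea is to run many copies of a protocol in a staggered way, one at each
stage of completion. A single round then finishes one copy and restores the
distribution of the unfinished ones. Equality of two distributions is not a
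constraint on entropies. We replace it by two random keys that relabel the new
state, edge by edge, into the old one. Conversely, any random variables that
nearly satisfy the resulting constraints can be chained into a serializable
code. The loss is at most the total violation of the constraints, however large
the state is. This is why the final inequality is unconditional.

Several tools are borrowed. Staggering copies is the usual pipelining argument,
and a reusable state made of partly processed copies also appears in
entanglement catalysis~\cite{DFLY05}. We use type classes as homogeneous spaces
following Chan and Yeung~\cite{CY02}, and conditionally independent copies
following Zhang and Yeung~\cite{ZY98}. Making a functional dependence exact by
adding a short variable is used in~\cite{CG14}. Ma and Ishwar~\cite{MI13}
removed the number of rounds from a different problem, two-terminal function
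computation, by means of an extremal functional on distributions.

Section II defines the model, and Section III states the results with examples.
The three theorems are proved in Sections IV, V, and VI. Section VII lists what
remains open.

\textbf{Notations}: All random variables take finitely many values, and
$\log$ is to base two. For a family $(A_i)$, we write
$A_\alpha=(A_i:i\in\alpha)$. We write $A\preceq B$ if $A$ is a function of $B$
with probability one. The entropy vector of a family lists $H(A_\alpha)$ for
nonempty $\alpha$, and the empty set is assigned zero. A family is \emph{linear}
over a fixed finite field $\F$ if its alphabets are vector spaces over $\F$ and
it is uniformly distributed on a subspace of their product. In a linear family,
$A\preceq B$ implies that $A$ is a linear function of $B$. We denote by
$\bar\Gamma^*_n$ and $\bar\Gamma^{\F}_n$ the closed convex cones generated by
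the entropy vectors of all families and of linear families of $n$ variables.

\section{System Model}
Let $G$ be a finite directed multigraph with node set $V$, edge set $E$, and a
set $S$ of sources. A source has a head in $V$ and no tail. Put $\cI=S\cup E$
and $m=|\cI|$. Let $\In(v)$ be the set of elements of $\cI$ with head $v$, and
let $\In(e)=\In(v)$ if the edge $e$ has tail $v$. A \emph{code} is a family
$U=(U_i:i\in\cI)$ of random variables, and $h_U$ is its entropy vector.

\begin{definition}
A code $U$ is \emph{serializable} if there are an integer $r\geq1$ and random
variables $U_e^{(t)}$, $e\in E$, $1\leq t\leq r$, such that $U_e$ and
$(U_e^{(1)},\ldots,U_e^{(r)})$ are functions of each other and
\begin{align*}
U_e^{(t)}\preceq\Big(\big(U_s:s\in\In(e)\cap S\big),\
\big(U_f^{(\tau)}:f\in\In(e)\cap E,\ \tau<t\big)\Big).
\end{align*}
It is a \emph{linear} serializable code if the $U_i$ and $U_e^{(t)}$ together
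form a linear family.
\end{definition}

Let $\Lambda$ be the closed convex cone generated by the entropy vectors of
serializable codes on $G$, and define $\Lambda_\F$ likewise for linear codes.
Running independent codes side by side adds their entropy vectors. Hence each
point of $\Lambda$ is a limit of vectors $h_U/a$ with $U$ serializable and $a$ a
positive integer. The corresponding statement holds for $\Lambda_\F$,
$\bar\Gamma^*_n$, and $\bar\Gamma^\F_n$. As in~\cite{BK10}, the sources in
Definition 1 may be dependent. The codes in~\cite{BK10} have rational
probabilities, which gives the same cone by continuity.

For the capacity problem, fix a set $\cD\subseteq S\times V$ of demands. A tuple
$(R,C)$ of nonnegative source rates $R_s$ and edge capacities $C_e$ is
\emph{achievable} if, for every $\epsilon>0$, there are an integer
$n\geq1/\epsilon$ and a serializable code with the following properties.
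\begin{itemize}
\item The sources are independent and uniform, and
$|H(U_s)-nR_s|\leq n\epsilon$.
\item The product of the alphabet sizes of $U_e^{(1)},\ldots,U_e^{(r)}$ is at
most $2^{n(C_e+\epsilon)}$.
\item For $(s,v)\in\cD$, the source $U_s$ can be decoded from $U_{\In(v)}$ with
error probability at most $\epsilon$.
\end{itemize}
Let $\cC$ be the set of achievable tuples and $\cC_\F$ the set achievable by
linear codes. Let $\cC_{\rm help}$ be the set achievable when, before the first
round, a helper tells every node the value of a function of $U_S$ that takes at
most $2^{n\epsilon}$ values. Encoders and decoders may use this value.

\section{Main Results}
\subsection{Entropy vectors of serializable codes}
A \emph{frame} is any family of $3m+2$ jointly distributed random variables
\begin{align*}
P_i,\ X_i,\ Q_i\quad(i\in\cI),\qquad K,\ L.
\end{align*}
We write $P=P_\cI$, $X=X_\cI$, and $Q=Q_\cI$. For nonempty $\alpha\subseteq\cI$,
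define
\begin{align}
u(\alpha)=H(X_\alpha|P_\alpha),\qquad \ell(\alpha)=H(X_\alpha|Q,K).
\label{eq:ul}
\end{align}
The \emph{defect} of the frame is
\begin{align}
\Delta=&\sum_{e\in E}H(X_e|P_{\In(e)})
+\sum_{i\in\cI}\big[H(Q_i|X_i,K)+H(P_i|Q_i,L)\big]\nonumber\\
&+I(K;Q)+I(L;P).\label{eq:defect}
\end{align}
These quantities are linear in the entropy vector of the frame, so $u_g$,
$\ell_g$, and $\Delta_g$ are defined for every $g\in\bar\Gamma^*_{3m+2}$.

\begin{theorem}[Serializable entropy vectors]
The following statements hold for every graph $G$.
\begin{enumerate}
\item[(a)] For every frame there is $h\in\Lambda$ with
$\ell(\alpha)-\Delta\leq h(\alpha)\leq u(\alpha)$ for all nonempty
$\alpha\subseteq\cI$.
\item[(b)] For every serializable code $U$ there are frames, indexed by
$N=1,2,\ldots$, with $\Delta_N=0$, $u_N=\ell_N$, and $u_N/N\to h_U$.
\end{enumerate}
Consequently,
\begin{align}
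\Lambda=\mathrm{closure}\big\{u_g:\ g\in\bar\Gamma^*_{3m+2},\
\Delta_g=0,\ u_g=\ell_g\big\}.\label{eq:cone}
\end{align}
All of this remains true with linear frames, linear codes, $\Lambda_\F$, and
$\bar\Gamma^\F_{3m+2}$.
\end{theorem}
\begin{IEEEproof}
The proof is given in Section IV.
\end{IEEEproof}

\begin{remark}
One may read $P_i$ as the content of $i$ in all unfinished copies of a protocol,
and $X_i$ as its content one round later. The first sum in \eqref{eq:defect},
the only place where the edge incidences enter, says that this round is causal.
The keys $K$ and $L$ turn $X_i$ back into $P_i$ by way of $Q_i$. Then $u$
measures the information that enters in one round, and $\ell$ measures the
information that leaves.
\end{remark}

\begin{example}
Consider the two-node cycle with sources $x,y$ and edges $a,b$, where
$\In(a)=\{x,b\}$ and $\In(b)=\{y,a\}$. The sources are independent uniform bits.
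The first node sends its bit, and the second replies with the modulo-two sum.
To build a frame, take independent uniform pairs of bits $w_t=(x_t,y_t)$ for
$t=0,1,2$ and $w'_t=(x'_t,y'_t)$ for $t=1,2$, and set
\begin{align*}
\begin{array}{c|cccc}
 & x & y & a & b\\ \hline
P & (x_1,x_2) & (y_1,y_2) & x_2 & 0\\
X & (x_0,x_1,x_2) & (y_0,y_1,y_2) & (x_1,x_2) & x_2+y_2\\
Q & (x'_1,x'_2) & (y'_1,y'_2) & x'_2 & 0
\end{array}
\end{align*}
With $K=(w'_1-w_0,\,w'_2-w_1)$ and $L=(w_1-w'_1,\,w_2-w'_2)$, we have
$\Delta=0$. Both $u$ and $\ell$ equal the entropy vector of the code.
\end{example}

\subsection{The complete set of inequalities}
The next theorem has no side conditions and involves no closure.

\begin{theorem}[Inequalities implied by serializability]
Let $c_\alpha$, $\emptyset\neq\alpha\subseteq\cI$, be real numbers. The
inequality
\begin{align}
\sum_\alpha c_\alpha H(U_\alpha)\geq0\label{eq:target}
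\end{align}
holds for all serializable codes on $G$ if and only if
\begin{align}
\sum_{\alpha:\,c_\alpha>0}c_\alpha H(X_\alpha|P_\alpha)
+\sum_{\alpha:\,c_\alpha<0}c_\alpha\big[H(X_\alpha|Q,K)-\Delta\big]\geq0
\label{eq:lift}
\end{align}
holds for all joint distributions of the $3m+2$ variables. Likewise,
\eqref{eq:target} holds for all linear serializable codes over $\F$ if and only
if \eqref{eq:lift} holds for all linear families over $\F$.
\end{theorem}
\begin{IEEEproof}
The proof is given in Section V.
\end{IEEEproof}

\begin{remark}
As in the acyclic case, the answer is stated in terms of information
inequalities, of which there is no finite complete list~\cite{Matus07}. This
cannot be avoided, since every information inequality on the sources is an
instance of \eqref{eq:target}. Inequality \eqref{eq:lift} can be written down in
polynomial time from $G$ and \eqref{eq:target}. The two validity problems are
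therefore polynomial-time equivalent.
\end{remark}

\begin{remark}
Theorems 1 and 2 concern the closed cone. They do not say which of its boundary
rays are attained exactly by a code. For the two-node cycle, \cite{BK10} also
decides this for rational vectors, using one strict inequality.
\end{remark}

Replacing $\bar\Gamma^*_{3m+2}$ in \eqref{eq:cone} by the cone of Shannon
inequalities gives a linear programming bound whose size does not depend on the
number of rounds. The following example shows how such bounds are derived.

\begin{example}
By \eqref{eq:cone}, it suffices to prove an inequality for $u$ from Shannon
inequalities and $\Delta=0$. On the two-node cycle, $\Delta=0$ gives
$X_a\preceq(P_x,P_b)$ and $X_b\preceq(P_y,P_a)$. Hence
\begin{align*}
u(abx)&=H(X_x,X_b|P_a,P_b,P_x)\leq u(x)+H(X_b|P_a,P_b),\\
u(aby)&=H(X_y,X_a|X_b,P_a,P_b,P_y)\leq u(y)+H(X_a|X_b,P_a,P_b).
\end{align*}
Adding these yields $h(abx)+h(aby)\leq h(x)+h(y)+h(ab)$ on $\Lambda$. This is
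the chicken-and-egg inequality of~\cite{HKNW07}.
\end{example}

\subsection{Capacity regions}
Let $\cR(\Lambda)$ be the set of tuples $(R,C)$ for which some $h\in\Lambda$
satisfies
\begin{align}
\begin{aligned}
&h(s)=R_s\quad(s\in S),\qquad h(S)=\sum_{s\in S}R_s,\qquad
h(e)\leq C_e\quad(e\in E),\\
&h(\{s\}\cup\In(v))=h(\In(v))\quad((s,v)\in\cD).
\end{aligned}\label{eq:region}
\end{align}
Define $\cR(\Lambda_\F)$ in the same way. By \eqref{eq:cone}, both regions are
described by $3m+2$ variables.

\begin{theorem}[Capacity regions on arbitrary graphs]
For every graph and every set of demands,
\begin{align*}
\cC\subseteq\cC_{\rm help}=\cR(\Lambda),\qquad \cC_\F=\cR(\Lambda_\F).
\end{align*}
If one node holds all the sources and has a directed path to every other node,
then $\cC=\cR(\Lambda)$. Each equality is achieved with zero decoding error.
\end{theorem}
\begin{IEEEproof}
The proof is given in Section VI.
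\end{IEEEproof}

\begin{remark}
An undirected link is a pair of opposite edges with a bound on the sum of their
capacities, so Theorem 3 also covers undirected networks.
\end{remark}

\begin{remark}
For nonlinear codes with sources at different nodes, we do not prove that
$\cC=\cR(\Lambda)$. This issue is already present without cycles. There
$\cR(\Lambda)$ is Yeung's outer bound, whose tightness is tied to the edge
removal problem~\cite{CG14,WEL16}.
\end{remark}

\section{Proof of Theorem 1}
\subsection{Achievability}
We prove (a) by turning a frame into serializable codes. The following lemma
makes an approximate functional dependence exact. Its ordering argument goes
back to Wyner~\cite{Wyner72}.

\begin{lemma}
Let $A$ take at most $M$ values. For any $B$, there is a function $J$ of $(A,B)$
such that $A\preceq(B,J)$ and
\begin{align*}
H(J)\leq H(A|B)+\log(1+\ln M).
\end{align*}
If $(A,B)$ is linear, then $J$ can be chosen linear with $H(J)=H(A|B)$.
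\end{lemma}
\begin{IEEEproof}
For each value $b$ of $B$, order the values of $A$ by decreasing $p(a|b)$. Let
$J$ be the position of $A$ in this order. Then $J\leq1/p(A|B)$, so
$\mathbb{E}\log J\leq H(A|B)$. Put $\theta=\sum_{j\leq M}1/j\leq1+\ln M$.
Comparison with the distribution $q(j)=1/(j\theta)$ gives
$H(J)\leq\mathbb{E}\log J+\log\theta$. In the linear case, let $J$ be a minimal
set of coordinates of $A$ that determines $A$ together with $B$.
\end{IEEEproof}

Fix a frame. Apply Lemma 1 to each of the $|E|+2m$ conditional entropies in the
first line of \eqref{eq:defect}. We call the resulting variables \emph{patches}
and let $\pi$ be the sum of their entropies.

\subsubsection{Chaining the frame}
Draw $P(1)$ from the distribution of $P$. For $t=1,\ldots,T$, perform the
following two steps, each with fresh randomness.
\begin{itemize}
\item Draw $(X(t),K(t),Q(t))$ from the conditional distribution of $(X,K,Q)$
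given $P=P(t)$.
\item Draw $(L(t),P(t+1))$ from the conditional distribution of $(L,P)$ given
$Q=Q(t)$.
\end{itemize}
By induction, $(P(t),X(t),K(t),Q(t))$ is distributed as $(P,X,K,Q)$, and
$(Q(t),L(t),P(t+1))$ is distributed as $(Q,L,P)$. Each term of \eqref{eq:ul} and
\eqref{eq:defect} depends on only one of these two marginals. In particular, the
patches can be evaluated at every step.

Let $\Omega$ consist of $P(1)$, all the keys $K(t)$ and $L(t)$, and the patches
of all $T$ steps. Then
\begin{align}
H(\Omega)\leq H(P)+T\big[H(K)+H(L)+\pi\big].\label{eq:omega}
\end{align}
By the choice of the patches, for $e\in E$ and $i\in\cI$,
\begin{align}
X_e(t)\preceq(P_{\In(e)}(t),\Omega),\qquad
P_i(t+1)\preceq(Q_i(t),\Omega)\preceq(X_i(t),\Omega).\label{eq:dep}
\end{align}

Define $U_i=(X_i(1),\ldots,X_i(T))$. From \eqref{eq:dep}, we have
$X_e(1)\preceq\Omega$ and $X_e(t)\preceq(X_{\In(e)}(t-1),\Omega)$ for $t\geq2$.
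Thus, conditioned on any value of $\Omega$, the code $U$ is serializable with
$U_e^{(t)}=X_e(t)$. Averaging over the values of $\Omega$ shows that
\begin{align*}
h_T(\alpha)=\frac1T H(U_\alpha|\Omega)
\end{align*}
defines a vector $h_T\in\Lambda$.

\subsubsection{Bounding the entropies}
Since $P_\alpha(t)\preceq(X_\alpha(1),\ldots,X_\alpha(t-1),\Omega)$, the chain
rule gives
\begin{align}
H(U_\alpha|\Omega)\leq\sum_{t=1}^T H(X_\alpha(t)|P_\alpha(t))=Tu(\alpha).
\label{eq:upper}
\end{align}
For the lower bound, we apply the chain rule backward in time. Put
$Z_{2t-1}=(X_\alpha(t),K(t))$ and $Z_{2t}=L(t)$. Then
\begin{align*}
H(U_\alpha,\Omega)
&\stackrel{(i)}{\geq}\sum_{j=1}^{2T}H(Z_j|Z_{j+1},\ldots,Z_{2T})\\
&\stackrel{(ii)}{\geq}\sum_{t=1}^T
\big[H(X_\alpha(t),K(t)|Q(t))+H(L(t)|P(t+1))\big]\\
&=T\big[\ell(\alpha)+H(K|Q)+H(L|P)\big].
\end{align*}
Here $(i)$ holds because every $Z_j$ is a function of $(U_\alpha,\Omega)$. For
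$(ii)$, add $Q(t)$ to the conditioning when $j=2t-1$, and add $P(t+1)$ when
$j=2t$. The variables after $Z_j$ are generated from the added variable and
fresh randomness, so they can then be dropped. Subtracting \eqref{eq:omega}, we
obtain
\begin{align}
h_T(\alpha)\geq\ell(\alpha)-\pi-I(K;Q)-I(L;P)-\frac{H(P)}{T}.\label{eq:lower}
\end{align}
By \eqref{eq:upper} and \eqref{eq:lower}, the vectors $h_T$ have a limit point
$h'\in\Lambda$ with
\begin{align}
\ell(\alpha)-\pi-I(K;Q)-I(L;P)\leq h'(\alpha)\leq u(\alpha).\label{eq:oneshot}
\end{align}

\subsubsection{Removing the overhead}
Apply \eqref{eq:oneshot} to the frame made of $k$ independent copies of the
given one. This multiplies $u$, $\ell$, and every term of $\Delta$ by $k$, while
the total overhead in Lemma 1 is $O(\log k)$. After division by $k$, we get
vectors in $\Lambda$ that lie between $\ell-\Delta-O(k^{-1}\log k)$ and $u$. Any
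limit point proves (a).

Now suppose the frame is linear. Each conditional distribution used in the chain
is uniform on a coset of a fixed subspace. The whole chain is therefore uniform
on the subspace of trajectories allowed by the two marginals. With linear
patches, $\Omega$ is a linear function of the trajectory. Conditioning on
$\Omega=0$ gives a linear serializable code whose entropy vector is $Th_T$.
Hence $h'\in\Lambda_\F$. Linear patches have no overhead, so \eqref{eq:oneshot}
is the desired bound.

\subsection{Converse}
We prove (b) by turning a serializable code $U$ with $r$ rounds into frames. Let
$\mathcal{U}$ be the support of $U$. For $i\in\cI$ and $0\leq t\leq r+1$, we
define a function $\phi_i^t$ on $\mathcal{U}$, the content of $i$ at stage $t$.
Let $\phi_i^0$ be constant. For $t\geq1$, let
\begin{align*}
\phi_s^t=U_s\quad(s\in S),\qquad
\phi_e^t=(U_e^{(1)},\ldots,U_e^{(t-1)})\quad(e\in E).
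\end{align*}
By Definition 1, $\phi_i^{r+1}$ and $U_i$ are functions of each other, and for
$0\leq t\leq r$,
\begin{align}
\phi_i^t\preceq\phi_i^{t+1},\qquad \phi_e^{t+1}\preceq\phi_{\In(e)}^t.
\label{eq:stages}
\end{align}

\subsubsection{A homogeneous version of the code}
Let $\cT\subseteq\mathcal{U}^N$ be a type class whose type tends to the
distribution of $U$ as $N\to\infty$. We apply the functions $\phi_i^t$ to
sequences coordinatewise, which preserves \eqref{eq:stages}. The group
$\mathcal{G}$ of permutations of the $N$ coordinates has two properties.
\begin{itemize}
\item[(G1)] It acts transitively on $\cT$.
\item[(G2)] For $\gamma\in\mathcal{G}$ and $w\in\cT$, the value
$\phi_i^t(\gamma w)$ is determined by $\gamma$ and $\phi_i^t(w)$.
\end{itemize}
For $w$ uniform on $\cT$, put $\eta_t(\alpha)=H(\phi_\alpha^t(w))$. The sequence
$\phi_\alpha^{r+1}(w)$ is itself uniform on a type class. The standard estimate
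for the size of a type class~\cite{CK11} gives
\begin{align}
\eta_{r+1}(\alpha)=NH(U_\alpha)+o(N).\label{eq:type}
\end{align}

\subsubsection{Construction of the frame}
Let $w_0,\ldots,w_r$ be uniform on $\cT$ and $\kappa_1,\ldots,\kappa_r$ uniform
on $\mathcal{G}$, all independent. Put $w'_t=\kappa_tw_{t-1}$ for
$1\leq t\leq r$. Given all these variables, choose $\lambda_1,\ldots,\lambda_r$
independently, with $\lambda_t$ uniform on
$\{\gamma\in\mathcal{G}:\gamma w'_t=w_t\}$. This set is nonempty by (G1). Define
\begin{align*}
P_i&=\big(\phi_i^t(w_t):1\leq t\leq r\big),&K&=(\kappa_1,\ldots,\kappa_r),\\
X_i&=\big(\phi_i^{t+1}(w_t):0\leq t\leq r\big),&L&=(\lambda_1,\ldots,\lambda_r),\\
Q_i&=\big(\phi_i^t(w'_t):1\leq t\leq r\big).
\end{align*}

We first check that $\Delta=0$. The component $\phi_e^1(w_0)$ of $X_e$ is
constant, and the others are functions of $P_{\In(e)}$ by \eqref{eq:stages}.
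Since $X_i$ contains $\phi_i^t(w_{t-1})$, property (G2) gives
$Q_i\preceq(X_i,K)$. It also gives $P_i\preceq(Q_i,L)$.

For every value of $K$, the sequences $w'_1,\ldots,w'_r$ are independent and
uniform on $\cT$. Hence $I(K;Q)=0$. Next, fix $w_0,\ldots,w_r$. By (G1), the
$w'_t$ are again independent and uniform. As $w'$ ranges over $\cT$, the sets
$\{\gamma:\gamma w'=w_t\}$ partition $\mathcal{G}$ into parts of equal size.
Hence $L$ is uniform on $\mathcal{G}^r$ for every value of $w_0,\ldots,w_r$, and
$I(L;P)=0$.

It remains to evaluate $u$ and $\ell$. By \eqref{eq:stages}, we have
$P_\alpha\preceq X_\alpha$. Since the $w_t$ are independent,
\begin{align*}
u(\alpha)=H(X_\alpha)-H(P_\alpha)
=\sum_{t=0}^r\eta_{t+1}(\alpha)-\sum_{t=1}^r\eta_t(\alpha)=\eta_{r+1}(\alpha).
\end{align*}
Because $w_{t-1}=\kappa_t^{-1}w'_t$, property (G2) shows that $(Q,K)$ determines
the first $r$ components of $X_\alpha$. The last component,
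$\phi_\alpha^{r+1}(w_r)$, is independent of $(Q,K)$, which is a function of
$w_0,\ldots,w_{r-1}$ and $K$. Thus $\ell(\alpha)=\eta_{r+1}(\alpha)$. Together
with \eqref{eq:type}, this proves (b).

For a linear code, take $\cT=\mathcal{U}^N$, which is a vector space, and let
$\mathcal{G}$ be its group of translations. The maps $\phi_i^t$ are linear, so
(G1) and (G2) hold, and \eqref{eq:type} holds without an error term. Now
$w'_t=w_{t-1}+\kappa_t$ and $\lambda_t=w_t-w'_t$, so the same construction gives
a linear frame.

Finally, we derive \eqref{eq:cone}. Its right side is a closed convex cone that
contains every $h_U$ by (b), so it contains $\Lambda$. Conversely, let
$g\in\bar\Gamma^*_{3m+2}$ satisfy $\Delta_g=0$ and $u_g=\ell_g$. Write $g$ as a
limit of positive multiples $g_j$ of entropy vectors of frames. By (a) and
scaling, there are $h_j\in\Lambda$ with
$\ell_{g_j}-\Delta_{g_j}\leq h_j\leq u_{g_j}$. Both bounds tend to $u_g$, so
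$u_g\in\Lambda$. The linear case is identical.

\section{Proof of Theorem 2}
Suppose that \eqref{eq:target} holds for all serializable codes. It then holds
on all of $\Lambda$. Given any frame, take $h\in\Lambda$ from Theorem 1(a). Then
\begin{align*}
\sum_{c_\alpha>0}c_\alpha u(\alpha)
+\sum_{c_\alpha<0}c_\alpha\big[\ell(\alpha)-\Delta\big]
\geq\sum_\alpha c_\alpha h(\alpha)\geq0,
\end{align*}
which is \eqref{eq:lift}.

Conversely, suppose that \eqref{eq:lift} holds for all frames, and let $U$ be
serializable. For the frames of Theorem 1(b), inequality \eqref{eq:lift} reads
$\sum_\alpha c_\alpha u_N(\alpha)\geq0$. Dividing by $N$ and letting
$N\to\infty$ gives \eqref{eq:target}. The linear statement follows in the same
way from the linear part of Theorem 1.

\section{Proof of Theorem 3}
\subsection{Achievability}
Let $h\in\Lambda$ satisfy \eqref{eq:region}, and fix $\delta>0$. Choose a
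serializable code $U$ and an integer $a\geq1/\delta$ with
$|h_U(\alpha)-ah(\alpha)|\leq a\delta$ for all $\alpha$. Then
\begin{align}
D:=\sum_{s\in S}H(U_s)-H(U_S)\leq(|S|+1)a\delta,\qquad
H(U_s|U_{\In(v)})\leq2a\delta\label{eq:approx}
\end{align}
for all $(s,v)\in\cD$. If $h\in\Lambda_\F$, we choose $U$ linear. Put
$b=|S|+1+2|\cD|$.

\subsubsection{Codes with a helper}
Let $\cT\subseteq\mathcal{U}^N$ be a type class as in Section IV-B, and put
$n=aN$. Let $\cT_\alpha$ be its projection to the sources and edges in $\alpha$,
so that $\log|\cT_\alpha|=NH(U_\alpha)+o(N)$. We take $\cT_s$ as the message set
of source $s$ and identify it with a cyclic group. The set $\cT_S$ has density
$\rho=2^{-ND-o(N)}$ in the group $\mathcal{A}=\prod_s\cT_s$.

Choose $M=\lfloor\rho^{-1}\ln|\mathcal{A}|\rfloor+1$ translates of $\cT_S$
independently and uniformly. They miss a given point with probability
$(1-\rho)^M<1/|\mathcal{A}|$. Hence some $M$ translates cover $\mathcal{A}$, and
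we fix them. The helper names a translate $\cT_S+\tau$ that contains the message
tuple, and the head of each source $s$ subtracts $\tau_s$ from its message. The
nodes then run the protocol of $U$ on each of the $N$ coordinates. In a
serializable code every edge is a function of the sources, so the resulting
tuple of sequences lies in $\cT$.

Let $n_{e,t}$ be the number of values that the first $t$ round sequences of edge
$e$ take on $\cT$, with $n_{e,0}=1$. By (G1) and (G2), every value of the first
$t-1$ sequences has the same number $n_{e,t}/n_{e,t-1}$ of continuations. In
round $t$, the edge sends only the index of the continuation. The product of the
alphabet sizes telescopes to
\begin{align*}
|\cT_e|\leq2^{n(C_e+\delta)+o(n)}.
\end{align*}

For a demand $(s,v)$, the sequences seen by $v$ leave
$|\cT_{\{s\}\cup\In(v)}|/|\cT_{\In(v)}|$ candidates for the shifted message of
$s$. The helper also names the correct candidate, so decoding has zero error. By
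\eqref{eq:approx}, the helper uses at most $bn\delta+o(n)$ bits in total. The
message of $s$ has $nR_s$ bits up to an error of $n\delta+o(n)$. Taking $\delta$
small and then $N$ large proves $\cR(\Lambda)\subseteq\cC_{\rm help}$.

\subsubsection{Colocated sources}
If one node holds all the sources and reaches every other node, it computes the
helper's message itself. Before the protocol starts, this message is forwarded
along a directed spanning tree. This adds at most $bn\delta+o(n)$ bits to each
edge, so $\cR(\Lambda)\subseteq\cC$.

\subsubsection{Linear codes}
Let $U$ be linear and put $n=a$. In this part, dimensions are measured in bits,
that is, multiplied by $\log|\F|$. Let $A_s$ be the support of $U_s$. The
support $B$ of $U_S$ has codimension $D$ in $\bigoplus_sA_s$. Viewing $A_s$ as a
summand, put $A'_s=A_s\cap B$. Then $A'_s$ has codimension at most $D$ in $A_s$,
and $\bigoplus_sA'_s\subseteq B$.

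For $(s,v)\in\cD$, let $B_{s,v}\subseteq A_s$ be the space of values that $U_s$
takes when $U_{\In(v)}=0$. Its dimension is $H(U_s|U_{\In(v)})$. Let $W_s$ be a
complement in $A'_s$ of
\begin{align*}
A'_s\cap\sum_{v:\,(s,v)\in\cD}B_{s,v}.
\end{align*}
By \eqref{eq:approx}, $W_s$ has codimension at most $bn\delta$ in $A_s$.

We use the encoders of $U$ on independent messages that are uniform on the
spaces $W_s$. Two message tuples that give the same observation at $v$ differ,
in a demanded coordinate $s$, by an element of $W_s\cap B_{s,v}=\{0\}$. Thus
decoding has zero error. Each edge sends only those coordinates that are
linearly independent of the ones it has already sent. This takes at most
$H(U_e)\leq n(C_e+\delta)$ bits. Since $\delta$ is arbitrary,
$\cR(\Lambda_\F)\subseteq\cC_\F$.

\subsection{Converse}
Clearly $\cC\subseteq\cC_{\rm help}$. Let $(R,C)\in\cC_{\rm help}$, and consider
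a code for a given $\epsilon$, with helper message $Z$. Conditioned on any value
of $Z$, the code is serializable. Hence
$h_\epsilon(\alpha)=H(U_\alpha|Z)/n$ defines a vector in $\Lambda$. Since
$H(Z)\leq n\epsilon$, we have
\begin{align*}
|h_\epsilon(s)-R_s|\leq2\epsilon,\qquad
\Big|h_\epsilon(S)-\sum_sR_s\Big|\leq(|S|+1)\epsilon,\qquad
h_\epsilon(e)\leq C_e+\epsilon.
\end{align*}
For $(s,v)\in\cD$, Fano's inequality and $n\geq1/\epsilon$ give
\begin{align*}
0\leq h_\epsilon(\{s\}\cup\In(v))-h_\epsilon(\In(v))
\leq\epsilon+\epsilon(R_s+\epsilon).
\end{align*}
The vectors $h_\epsilon$ are bounded as $\epsilon\to0$, by subadditivity. Any
limit point lies in $\Lambda$ and satisfies \eqref{eq:region}, so
$\cC_{\rm help}\subseteq\cR(\Lambda)$. For linear codes, $Z$ is constant and
$h_\epsilon\in\Lambda_\F$, so the same argument gives
$\cC_\F\subseteq\cR(\Lambda_\F)$.

\section{Conclusion}
We have characterized the closed cone of entropy vectors of serializable network
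codes on every directed graph. The description uses $3m+2$ variables for any
number of rounds, and it turns each candidate inequality into a single
unconditional information inequality. It yields the capacity regions of networks
with cycles for colocated sources, for linear codes, and with a helper of
vanishing rate.

Three questions are not answered here: (1) whether the exact formula
of~\cite{YYZ12} for distributed sources without a helper has a comparable
extension to graphs with cycles; (2) which boundary rays of $\Lambda$ are
attained exactly; and (3) whether fewer than $3m+2$ variables suffice.

\begin{thebibliography}{99}

\bibitem{YZ99}
R.~W. Yeung and Z.~Zhang, ``Distributed source coding for satellite
communications,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~4, 1999.

\bibitem{Yeung02}
R.~W. Yeung, \emph{A First Course in Information Theory}. Kluwer, 2002.

\bibitem{YYZ12}
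X.~Yan, R.~W. Yeung, and Z.~Zhang, ``An implicit characterization of the
achievable rate region for acyclic multisource multisink network coding,''
\emph{IEEE Trans. Inf. Theory}, vol.~58, no.~9, 2012.

\bibitem{CG14}
T.~H. Chan and A.~Grant, ``Network coding capacity regions via entropy
functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~9, 2014.
arXiv:1201.1062.

\bibitem{JVY06}
K.~Jain, V.~V. Vazirani, and G.~Yuval, ``On the capacity of multiple unicast
sessions in undirected graphs,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~6,
2006.

\bibitem{KS06}
G.~Kramer and S.~A. Savari, ``Edge-cut bounds on network coding rates,''
\emph{J. Network and Systems Management}, vol.~14, no.~1, 2006.

\bibitem{HKL06}
N.~J.~A. Harvey, R.~Kleinberg, and A.~Rasala Lehman, ``On the capacity of
information networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~6, 2006.

\bibitem{HKNW07}
N.~J.~A. Harvey, R.~Kleinberg, C.~Nair, and Y.~Wu, ``A `chicken \& egg' network
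coding problem,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007.

\bibitem{BK10}
A.~Blasiak and R.~Kleinberg, ``The serializability of network codes,'' in
\emph{Proc. ICALP}, 2010. arXiv:1001.1373.

\bibitem{DFLY05}
R.~Duan, Y.~Feng, X.~Li, and M.~Ying, ``Multiple-copy entanglement
transformation and entanglement catalysis,'' \emph{Phys. Rev. A}, vol.~71,
042319, 2005.

\bibitem{CY02}
T.~H. Chan and R.~W. Yeung, ``On a relation between information inequalities and
group theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~7, 2002.

\bibitem{ZY98}
Z.~Zhang and R.~W. Yeung, ``On characterization of entropy function via
information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~4,
1998.

\bibitem{MI13}
N.~Ma and P.~Ishwar, ``The infinite-message limit of two-terminal interactive
source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~7, 2013.
arXiv:0908.3512.

\bibitem{Matus07}
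F.~Mat\'u\v{s}, ``Infinitely many information inequalities,'' in \emph{Proc.
IEEE Int. Symp. Inf. Theory}, 2007.

\bibitem{WEL16}
M.~F. Wong, M.~Effros, and M.~Langberg, ``On the tightness of an entropic region
outer bound for network coding and the edge removal property,'' in \emph{Proc.
IEEE Int. Symp. Inf. Theory}, 2016.

\bibitem{Wyner72}
A.~D. Wyner, ``An upper bound on the entropy series,'' \emph{Information and
Control}, vol.~20, no.~2, 1972.

\bibitem{CK11}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for
Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\end{thebibliography}
\end{document}
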